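\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\oscH}{\osc(H)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the quantitative Alexandrov theorem]
{A short proof of the sharp quantitative Alexandrov theorem via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Soap Bubble Theorem, stability, mean curvature, Heintze--Karcher inequality, representation formula.}
\subjclass[2020]{Primary 53A10, 53C24; Secondary 35B35}

\begin{document}

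\begin{abstract}
A theorem of Ciraolo and Vezzoni says that a closed connected $C^2$ hypersurface embedded in $\RR^{n+1}$, with almost constant mean curvature $H$, lies in a spherical shell of width at most $C\oscH$. The constant depends only on $n$, on the area and on the radius of the touching balls. We give a short proof which uses no moving planes, no elliptic theory and no compactness argument. Its tools are the divergence theorem, the area formula and the Poincar\'e inequality in a Euclidean ball.

The same argument shows that the hypersurface is $C^1$-close to a sphere at a linear rate, with constants which are polynomial in the area.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the stability of the \emph{Soap Bubble Theorem} of Alexandrov \cite{Al}:

\begin{center}
\emph{A closed connected hypersurface embedded in $\RR^{n+1}$}

\emph{whose mean curvature is constant is a round sphere.}
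\end{center}

\noindent Wente's tori \cite{We} show that ``embedded'' cannot be weakened to ``immersed''. Alexandrov argued by moving planes. The proof which matters here is the later one of Montiel and Ros \cite{MR}: (i) sweeping out the enclosed domain by normal segments gives the inequality of Heintze and Karcher \cite{HK}; (ii) for constant mean curvature, Minkowski's formula forces equality in it; (iii) equality means that all points are umbilical.

To state the quantitative result, let $S$ be a closed connected hypersurface of class $C^2$ embedded in $\RR^{n+1}$, $n\geq 1$, and let $\Om$ be the bounded domain which it encloses. We write $|S|$ for its area, $H$ for the average of its principal curvatures, and $\oscH=\max_S H-\min_S H$. We say that $S$ has \emph{touching balls of radius $\rho$} if each point of $S$ lies on the boundary of an open ball of radius $\rho$ contained in $\Om$, and of one contained in $\RR^{n+1}\setminus\overline\Om$. This property passes to smaller radii, so $\rho$ may be any positive lower bound for the optimal radius.

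We shall give a new proof of \cite[Theorem 1.1]{CV}.

\begin{theorem}[Ciraolo--Vezzoni]\label{main}
Given $n\geq 1$ and $\rho,A>0$, there are $\ep,C>0$, depending only on $n$, $\rho$ and $A$, with the following property. Suppose that $S\subset\RR^{n+1}$ is a closed connected embedded $C^2$ hypersurface with touching balls of radius $\rho$, that $|S|\leq A$, and that $\oscH\leq\ep$. Then
$$
S\subset\overline B_{r_e}\setminus B_{r_i}
$$
for two concentric balls whose radii satisfy
\begin{equation}\label{radii}
r_e-r_i\leq C\oscH .
\end{equation}
\end{theorem}

Ellipsoids show that the rate in \eqref{radii} cannot be improved. Some restriction like the one on $\rho$ is needed to exclude arrays of spheres joined by thin necks \cite{CM}.

H\"older rates were known earlier for convex hypersurfaces \cite{Ko}. The proof in \cite{CV} quantifies the method of moving planes by means of Harnack chains, Carleson estimates and the Hopf Lemma. A second route has two stages: one shows that $S$ is a small graph over a sphere, and one then studies the mean curvature equation of this graph. Krummel and Maggi \cite{KM} followed it under a perimeter bound which excludes bubbling. Gon\c{c}alves da Silva and Poggesi \cite{GP1} followed it for uniformly regular domains and recovered \eqref{radii}. Their first stage rests on the integral identities for the torsion function developed by Magnanini and Poggesi \cite{MP1,MP2,MP3}. As observed in \cite{CV}, closeness to a sphere can also be obtained, without effective constants, from compactness, regularity theory and Alexandrov's theorem itself. For recent results in other settings, and for more references, see \cite{FZ,GP2}.

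Our proof controls the normal to $S$ together with its position. It therefore also gives \cite[Corollary 1.2]{CV}, with exponent $1$ in place of $1/2$. For an earlier linear $C^1$ estimate see \cite[Theorem 1.8]{KM}.

\begin{corollary}\label{main2}
The constants in Theorem \ref{main} can be chosen so that, in addition, $S$ is diffeomorphic to a sphere. More precisely, with the origin at the center of the two balls, there is a diffeomorphism $F\colon\pa B_{r_i}\to S$ of the form $F(\zeta)=\zeta+\Psi(\zeta)\,\zeta/r_i$, with
$$
\|\Psi\|_{C^1(\pa B_{r_i})}\leq C\oscH .
$$
\end{corollary}

Let us describe the argument. With $\nu$ the outward unit normal and $R=1/\max_S H$, we consider the map
$$
X(x)=x-R\,\nu_x,\qquad x\in S.
$$
It is constant when $S$ is a sphere, and we prove that $|X|\leq C\oscH$ after a translation. The Montiel--Ros argument, with its remainder kept, gives this bound in $L^2$. To pass from $L^2$ to $L^\infty$ we use that $dX$ is a \emph{symmetric} endomorphism of the tangent space, with \emph{small trace} $n(1-RH)$. Thus $X$ almost solves a system of Cauchy--Riemann type, and the divergence theorem yields an exact Cauchy formula for it on $S$ (Lemma \ref{lemma Cauchy}). The kernel is integrable, and the pointwise bound follows in a few lines. This formula is the main simplification: it replaces both the reduction to graphs over a sphere and the elliptic estimates for such graphs. No boundary value problem is solved, and Alexandrov's theorem is not used; it comes out as the case $\oscH=0$.

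Several ingredients have a history. Ciraolo and Maggi \cite[Appendix A]{CM} observed that the Montiel--Ros argument controls the traceless second fundamental form; see \cite{JN,Sc} for related results with H\"older rates. The $L^2$ bound for $X$ is, up to the choice of $R$ and of the center, due to Magnanini and Poggesi \cite[Theorem 3.9]{MP3}, who proved it with the torsion function. The use of Minkowski's formula to gain a second small factor also comes from their work \cite{MP2}. The map $X$ appears in the spinorial proof of Alexandrov's theorem by Hijazi, Montiel and Zhang \cite{HMZ}. The test field in Lemma \ref{lemma Cauchy} is modelled on the Cauchy kernel of the Dirac operator, and it is truncated as in the monotonicity formula \cite{All}. We are not aware of an earlier occurrence of that lemma, or of its use in this problem.

Section \ref{section preliminary} fixes the notation and proves the standard facts about touching balls which we need. Section \ref{section lemmas} contains the two lemmas on which the argument rests. Theorem \ref{main} is proved in Section \ref{section main}, and Corollary \ref{main2} in Section \ref{section main2}.

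\section{Notation and preliminary results}\label{section preliminary}

After a dilation we may assume that $\rho=1$. From now on, $S=\pa\Om$ is a closed connected embedded $C^2$ hypersurface with touching balls of radius $1$ and $|S|\leq A$. The letter $c$ stands for positive constants depending only on $n$, and $C$ for positive constants depending only on $n$ and $A$. We write $B_s(p)$ for open balls of $\RR^{n+1}$, $\om_n$ for the volume of the unit ball of $\RR^n$, and $\|\cdot\|_q$ for the norm of $L^q(S)$.

The normal $\nu$ points \emph{outward}. At each point of $S$ we denote by $\kappa_1\leq\dots\leq\kappa_n$ the principal curvatures and by $\tau_1,\dots,\tau_n$ orthonormal principal directions, so that $\pa_{\tau_i}\nu=\kappa_i\tau_i$. The tangential gradient is $\nabla$, and $\diver_S V=\sum_i\tau_i\cdot\pa_{\tau_i}V$. For every Lipschitz map $V\colon S\to\RR^{n+1}$, the divergence theorem on $S$ reads
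\begin{equation}\label{div}
\int_S\diver_S V=n\int_S H\,V\cdot\nu .
\end{equation}
The choice $V=x$ gives Minkowski's formula, which is the first of the identities
\begin{equation}\label{Minkowski}
\int_S(1-H\,x\cdot\nu)=0,\qquad \int_S x\cdot\nu=(n+1)|\Om|,\qquad \int_S\nu=0 .
\end{equation}
The other two follow from the divergence theorem in $\Om$.

For $x,p\in S$ we have
\begin{equation}\label{balls}
|(x-p)\cdot\nu_x|\leq\tfrac12|x-p|^2,\qquad |\nu_x-\nu_p|\leq|x-p|,\qquad |\kappa_i|\leq 1 .
\end{equation}
The first inequality says that $p\notin B_1(x\pm\nu_x)$. For the second we argue as in \cite[Lemma 2.1]{CV}: interior and exterior balls are disjoint, so $|x-p\pm(\nu_x+\nu_p)|^2\geq4$, and adding these gives $|x-p|^2\geq 4-|\nu_x+\nu_p|^2=|\nu_x-\nu_p|^2$. The third follows from the second.

\begin{lemma}\label{lemma graph}
For $p\in S$, the set
$$
U_p=S\cap\{p+\xi+t\nu_p:\ \xi\in T_pS,\ |\xi|<\tfrac12,\ |t|<\tfrac12\}
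$$
is the graph $t=u(\xi)$ of a $1$-Lipschitz $C^2$ function on $\{|\xi|<\frac12\}$. For $0<s\leq\frac12$,
\begin{equation}\label{area}
|S\cap B_s(p)|\geq\om_n(s/2)^n,\qquad \int_{S\cap B_s(p)}|x-p|^{1-n}\leq 2n\om_n s .
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|<\frac12$, the segment $\{p+\xi+t\nu_p:|t|\leq\frac12\}$ starts in the interior touching ball at $p$ and ends in the exterior one. If it meets $S$ at $x$, then $\nu_x\cdot\nu_p\geq1-\frac12|x-p|^2\geq\frac34$ by \eqref{balls}. So every crossing is transversal and outward, and there is exactly one. By the implicit function theorem $u$ is of class $C^2$, and $\sqrt{1+|Du|^2}=(\nu_x\cdot\nu_p)^{-1}\leq\frac43$, whence $|Du|\leq1$. Finally, $S\cap B_s(p)$ contains the graph over $\{|\xi|<s/2\}$ and is contained in the graph over $\{|\xi|<s\}$. Since $|x-p|\geq|\xi|$, this gives \eqref{area}.
\end{proof}

The connectedness of $S$ enters through the next lemma.

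\begin{lemma}\label{lemma Poincare}
There are constants $D$ and $P$, depending only on $n$ and $A$, such that $\diam S\leq D$ and
\begin{equation}\label{Poincare}
\|f\|_2^2\leq P\,\|\nabla f\|_2^2\qquad\text{for all } f\in C^1(S)\text{ with }\int_S f=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal set of points $p_1,\dots,p_N\in S$ with mutual distances at least $\frac18$. The balls $B_{1/16}(p_j)$ are disjoint, so $N\leq cA$ by \eqref{area}. The balls $B_{1/8}(p_j)$ cover the connected set $S$. Hence any two of the $p_j$ are joined by a chain of at most $N$ of them, in which consecutive points are less than $\frac14$ apart. In particular $\diam S\leq N/4$.

The Poincar\'e inequality in a ball of $\RR^n$, carried over to the graph $U_{p_j}$, provides numbers $m_j$ with $\|f-m_j\|_{L^2(U_{p_j})}\leq c\|\nabla f\|_2$. If $|p_i-p_j|<\frac14$, then $U_{p_i}\cap U_{p_j}$ contains $S\cap B_{1/4}(p_i)$, so $|m_i-m_j|\leq c\|\nabla f\|_2$ by \eqref{area}. Following the chains we get $|m_j-m_1|\leq cN\|\nabla f\|_2$ for all $j$. As $f$ has mean zero and $|U_{p_j}|\leq c$,
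\[
\|f\|_2^2\leq\|f-m_1\|_2^2\leq\sum_{j=1}^N\|f-m_1\|_{L^2(U_{p_j})}^2\leq cN^3\|\nabla f\|_2^2 .\qedhere
\]
\end{proof}

\section{Technical lemmas}\label{section lemmas}

The first lemma is the Heintze--Karcher inequality with a remainder. We follow \cite{MR}; compare \cite[Appendix A]{CM}.

\begin{lemma}\label{lemma HK}
If $H>0$ on $S$, then
$$
\int_S(\kappa_n-\kappa_1)^2\leq\frac{24\cdot2^n}{n+1}\int_S\Big(\frac1H-x\cdot\nu\Big).
$$
\end{lemma}

\begin{proof}
Note that $0<H\leq\kappa_n\leq1$. Let $z\in\Om$ and let $x$ be a point of $S$ nearest to $z$. Then $z=x-t\nu_x$ with $t>0$, and $t\leq1/\kappa_n(x)$ because $B_t(z)\subset\Om$. The area formula for the map $(x,t)\mapsto x-t\nu_x$ therefore gives
$$
|\Om|\leq\int_S\int_0^{1/\kappa_n}a_1\cdots a_n\,dt,\qquad\text{where } a_i=1-t\kappa_i\geq0 .
$$
Let $n\geq2$. We replace both $a_1$ and $a_n$ by their average and apply the inequality between arithmetic and geometric means:
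$$
(1-tH)^n\geq\Big(\frac{a_1+a_n}2\Big)^2\prod_{1<i<n}a_i
=a_1\cdots a_n+\frac{t^2}4(\kappa_n-\kappa_1)^2\prod_{1<i<n}a_i .
$$
The last term is nonnegative. For $t\leq\frac12$ it is at least $2^{-n}t^2(\kappa_n-\kappa_1)^2$, since then $a_i\geq\frac12$. Hence
$$
\int_0^{1/\kappa_n}a_1\cdots a_n\,dt+\frac{(\kappa_n-\kappa_1)^2}{24\cdot2^n}
\leq\int_0^{1/H}(1-tH)^n\,dt=\frac1{(n+1)H},
$$
and this is trivially true for $n=1$ as well. We integrate over $S$ and use the second identity in \eqref{Minkowski}.
\end{proof}

For a number $R>0$ we now set
\begin{equation}\label{X g}
X=x-R\nu,\qquad g=1-RH .
\end{equation}
The map $X$ is of class $C^1$, and
\begin{equation}\label{dX}
\pa_{\tau_i}X=\lambda_i\tau_i,\qquad\text{where}\quad\lambda_i=1-R\kappa_i,\quad\sum_{i=1}^n\lambda_i=ng .
\end{equation}
The second lemma is the Cauchy formula for $X$.

\begin{lemma}\label{lemma Cauchy}
Fix $p\in S$ and a unit vector $e\in\RR^{n+1}$. On $S$ define $y=x-p$ and
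$$
W=(X\cdot e)\,y+(y\cdot e)\,X-(X\cdot y)\,e .
$$
Then
\begin{equation}\label{Cauchy}
\om_n\,X(p)\cdot e=\int_S\frac1{|y|^n}\Big[\Big(H-\frac{y\cdot\nu}{|y|^2}\Big)W\cdot\nu-g\,y\cdot e\Big].
\end{equation}
In particular,
\begin{equation}\label{pointwise}
|X(p)|\leq\frac5{\om_n}\int_S\frac{|X|+|g|}{|x-p|^{n-1}} .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{dX} and $\pa_{\tau_i}y=\tau_i$ we get
$$
\pa_{\tau_i}W=\lambda_i\big[(y\cdot e)\tau_i+(\tau_i\cdot e)y-(\tau_i\cdot y)e\big]
+\big[(X\cdot e)\tau_i+(\tau_i\cdot e)X-(\tau_i\cdot X)e\big].
$$
In the scalar product with $\tau_i$, the last two terms of each bracket cancel. This proves the first of the identities
\begin{equation}\label{W}
\diver_S W=n\,X\cdot e+n\,g\,y\cdot e,\qquad W\cdot y=|y|^2\,X\cdot e ,
\end{equation}
and the second is immediate. For $y\neq0$ we have $\nabla|y|^{-n}=-n|y|^{-n-2}\big(y-(y\cdot\nu)\nu\big)$. By \eqref{W}, the terms $\pm n|y|^{-n}X\cdot e$ cancel in the divergence of $|y|^{-n}W$, and we are left with
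$$
\diver_S\frac W{|y|^n}=\frac n{|y|^n}\Big[g\,y\cdot e+\frac{y\cdot\nu}{|y|^2}\,W\cdot\nu\Big].
$$

Let $0<s<1$, so that $\pa B_s(p)$ is transversal to $S$ by \eqref{balls}. We apply \eqref{div} to the Lipschitz field $V=W/\max\{|y|,s\}^n$ and obtain
\begin{multline*}
\frac1{s^n}\int_{S\cap B_s(p)}\big(X\cdot e+g\,y\cdot e-H\,W\cdot\nu\big)\\
=\int_{S\setminus B_s(p)}\frac1{|y|^n}\Big[\Big(H-\frac{y\cdot\nu}{|y|^2}\Big)W\cdot\nu-g\,y\cdot e\Big].
\end{multline*}
As $s\to0$ the left-hand side tends to $\om_nX(p)\cdot e$, because $y$ and $W$ vanish at $p$. On the right we have $|W|\leq3|X||y|$ and, by \eqref{balls}, $\big|H-|y|^{-2}y\cdot\nu\big|\leq\frac32$. So the integrand is bounded in absolute value by $5(|X|+|g|)|y|^{1-n}$, which is integrable by \eqref{area}. This proves \eqref{Cauchy}, and \eqref{pointwise} follows by maximizing over $e$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section main}

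Let $D$ be as in Lemma \ref{lemma Poincare}, and assume that
$$
\oscH\leq\ep:=\frac1{2D}.
$$
At a point of $S$ farthest from a given point of $S$, all principal curvatures are at least $1/D$. Thus $1/D\leq\max_SH\leq1$. We take $R=1/\max_SH$ in \eqref{X g}. Then $g=R(\max_SH-H)$ and $H=(1-g)/R$, so that
\begin{equation}\label{bounds}
1\leq R\leq D,\qquad 0\leq g\leq D\oscH\leq\frac12,\qquad H\geq\frac1{2D}.
\end{equation}
We place the origin at the center of mass of $S$. Then $\int_SX=0$, by the third identity in \eqref{Minkowski}. We estimate $X$ first in $L^2$ and then pointwise.

\subsection{Step 1. The integral estimate}
We have $\frac1H-R=\frac gH$ and $1-H\,x\cdot\nu=g-H\,X\cdot\nu$. Hence Minkowski's formula shows that the right-hand side in Lemma \ref{lemma HK} is quadratic in $g$ and $X$:
$$
\int_S\Big(\frac1H-x\cdot\nu\Big)=\int_S\Big(\frac1H-R\Big)(1-H\,x\cdot\nu)=\int_S\Big(\frac{g^2}H-g\,X\cdot\nu\Big).
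$$
By \eqref{dX}, $|\nabla X|^2=\sum_i\lambda_i^2$, and $|\lambda_i|=|g+R(H-\kappa_i)|\leq g+D(\kappa_n-\kappa_1)$. We apply \eqref{Poincare} to the components of $X$, and then Lemma \ref{lemma HK}:
\begin{equation}\label{quadratic}
\begin{aligned}
\|X\|_2^2&\leq2nP\Big(\|g\|_2^2+D^2\int_S(\kappa_n-\kappa_1)^2\Big)\\
&\leq cP\big(D^3\|g\|_2^2+D^2\|g\|_2\|X\|_2\big).
\end{aligned}
\end{equation}
By Young's inequality, $\|X\|_2\leq C\|g\|_2$. With \eqref{bounds} and $|S|\leq A$ this yields
\begin{equation}\label{L1}
\int_S(|X|+g)\leq C\oscH .
\end{equation}

\subsection{Step 2. The pointwise estimate and conclusion}
Let $p$ be a point where $|X|$ attains its maximum $M$. We split the integral in \eqref{pointwise} into the parts inside and outside $B_s(p)$, where $s=1/(20n)$. By \eqref{area},
$$
M\leq10ns\,(M+\|g\|_\infty)+\frac5{\om_ns^{n-1}}\int_S(|X|+g).
$$
Since $10ns=\frac12$, it follows from \eqref{bounds} and \eqref{L1} that
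\begin{equation}\label{sup}
M=\max_{x\in S}|x-R\nu_x|\leq\|g\|_\infty+c\int_S(|X|+g)\leq C\oscH .
\end{equation}
Set $r_i=\min_S|x|$ and $r_e=\max_S|x|$, so that $S\subset\overline B_{r_e}\setminus B_{r_i}$. On $S$ we have $\big||x|-R\big|\leq M$, and therefore
$$
r_e-r_i\leq2M\leq C\oscH .
$$
Finally we decrease $\ep$ so that \eqref{sup} gives $M\leq\frac12$, which ensures that $r_i\geq\frac12>0$. \qed

\section{Proof of Corollary \ref{main2}}\label{section main2}

We keep the notation of Section \ref{section main}. On $S$ we have $x\cdot\nu\geq R-M\geq\frac12$. So a ray from the origin can cross $S$ only transversally and outward, and hence at most once. Considering a ray which does meet $S$, we see that the origin lies in $\Om$. Thus every ray meets $S$ exactly once, and the radial projection $S\to\pa B_{r_i}$ is a bijective local diffeomorphism. Its inverse has the form $F(\zeta)=\zeta+\Psi(\zeta)\zeta/r_i$, with $0\leq\Psi\leq r_e-r_i\leq2M$.

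At $x=F(\zeta)$ the normal $\nu$ is parallel to $x-r_i\nabla\Psi(\zeta)$, where the gradient is taken on $\pa B_{r_i}$. Moreover $x$ and $X$ have the same component tangent to $S$. Computing the tangent of the angle between $x$ and $\nu$ in two ways, we find
$$
\frac{r_i\,|\nabla\Psi(\zeta)|}{|x|}=\frac{|X-(X\cdot\nu)\nu|}{x\cdot\nu}\leq2M .
$$
As $|x|/r_i\leq(R+\frac12)/(R-\frac12)\leq3$, we get $|\nabla\Psi|\leq6M$, and \eqref{sup} completes the proof. \qed

\begin{remark}
The constants are easy to follow. The proof of Lemma \ref{lemma Poincare} gives $D=cA$ and $P=cA^3$, and $A\geq\om_n4^{-n}$ by \eqref{area}. Then \eqref{quadratic} gives $\|X\|_2\leq cA^5\|g\|_2$, so \eqref{L1} and \eqref{sup} hold with $C=cA^7$. Undoing the dilation, we obtain \eqref{radii} in the form
$$
r_e-r_i\leq c(n)\,\rho^2\Big(\frac A{\rho^n}\Big)^{7}\oscH .
$$
We have made no attempt to lower the exponent $7$.
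\end{remark}

\end{document}
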